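\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\ve}{\varepsilon}

\title{Full censored likelihoods for space-time extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
The censored likelihood of a space-time model for threshold exceedances is usually intractable, and is replaced by a pairwise or simulation-based substitute. This paper shows that on a grid the difficulty can be avoided with an arbitrarily small loss of generality. We treat the threshold as a time variable, and specify a random field by local hazards in that variable. The resulting fields are stationary and mixing, and their censored likelihood is a sum of local terms at every threshold. We prove that every stationary field with exponential margins is approximated by one of them, with small relative error for all joint exceedance probabilities in a given window, uniformly over all levels and up to a small shift of the levels. For fields with regular tails, finitely many parameters suffice to capture asymptotic dependence and asymptotic independence together, with a concave log likelihood computable in closed form in linear time. The maximum likelihood estimator from a single realization is asymptotically normal and efficient, for fixed or rising thresholds, and needs no sandwich correction.

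\medskip
\noindent\textbf{Keywords:} Asymptotic independence; Censored likelihood; Conditional hazard; Local asymptotic normality; Markov random field; Threshold exceedance.

\section{Introduction}
Threshold methods for extremes rest on the censored likelihood, which uses the values of the large observations and records of the others only that they are small. For max-stable processes this involves a sum over all partitions of the exceedances. Huser and Davison (2014) therefore fitted their space-time rainfall model by a censored pairwise likelihood, and they pointed to three difficulties. The efficiency lost by using pairs could be assessed only by analogy with Gaussian time series. Fitting and variance estimation required very heavy computation. Finally, the model could not describe dependence that weakens as events become rarer.

Much subsequent work has dealt with these difficulties separately. Pareto processes avoid the partitions, but the data must be divided into independent events, and censoring brings in high-dimensional Gaussian integrals (Wadsworth and Tawn, 2014), which de Fondeville and Davison (2018) avoid by giving up the likelihood. Scale mixtures cover both asymptotic dependence and asymptotic independence (Huser and Wadsworth, 2019; Hazra et al., 2021), at the price of similar integrals. Huser et al.\ (2025) put the usual limit for censored likelihood inference at about thirty sites. Shi et al.\ (2026) obtain a closed form conditionally on latent fields, which must then be sampled, and Li et al.\ (2026) resort to simulation-based inference for a space-time model with both dependence classes. Markov structure might be expected to help, but for max-stable laws with positive continuous densities conditional independence implies independence (Papastathopoulos and Strokorb, 2016). Some families are known to be dense among asymptotically dependent laws, such as the Dirichlet mixtures of Boldi and Davison (2007). We know of no earlier class of stationary space-time models that is dense for both dependence classes and has an explicit full censored likelihood.

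We construct such a class. Imagine lowering a level from infinity, so that the observations emerge one at a time. Censoring at a threshold amounts to stopping this process. If the model is specified by the rate at which a site emerges, given the neighbours that have already done so, then the censored likelihood is that of an ordinary survival study. The main question is how much generality is lost by making this rate local, and the answer is that almost none is lost, however far into the joint tail one looks.

Conditional hazards are classical in reliability (Shaked and Shanthikumar, 1987), and De Santis and Spizzichino (2020) use them to realize arbitrary ranking schemes among finitely many lifetimes. Local rates in physical time underlie models for diffusion on networks (Gomez-Rodriguez et al., 2013) and for cooperative sequential adsorption, for which Penrose and Shcherbakov (2011) prove asymptotic normality by martingale methods. Gurevich and Tempelman (2005) approximate finite-valued stationary fields by Markov fields, weakly and in entropy, but such approximations do not control rare events. Our contribution is the use of hazards in the level for extremes, the approximation theory in the tail, and inference that is uniform in the threshold.

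Section~\ref{s:model} defines the models and shows that they are essentially the only ones that remain Markov under censoring. Section~\ref{s:flex} contains the approximation theorems, Section~\ref{s:inf} deals with inference and efficiency, and Section~\ref{s:disc} discusses limitations. The proofs are in the Appendix.

\section{Threshold modelling by hazards}\label{s:model}
\subsection{Hazards in the level}
Consider first a finite vector $X=(X_i)$ with values in $[0,\infty)$, having density $f$ with respect to the product of copies of $\delta_0+\mathrm{Leb}$. The atom at zero represents values too small to be of interest. For $u\ge0$ the censored vector $X\vee u$ has density
\[
p_u(y_A)=\int_{[0,u]^{A^c}} f(y_A,\cdot)
\]
with respect to the product of copies of $\delta_u+\mathrm{Leb}$, where $A$ is the set of exceedances and $y_A$ their values. If $A$ is the set of sites exceeding $x$, the \emph{hazard} of a site $i\notin A$ at level $x$ is
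\begin{equation}\label{e:haz}
h_i(x)=p_x(X_A,x)/p_x(X_A),
\end{equation}
where the extra argument in the numerator is the value at $i$, and $0/0=0$. We use the following standard facts about counting processes, with decreasing level as time (Andersen et al., 1993, Ch.~II). The hazards determine the law of $X$, and the log density of $X\vee u$ is $\sum_i\ell_i$, where
\begin{equation}\label{e:lik}
\ell_i=1(X_i>u)\log h_i(X_i)-\int_{X_i\vee u}^\infty h_i(x)\,dx .
\end{equation}
Moreover, if $F(x)\ge 0$ is a function of $x$ and of the values exceeding $x$, then
\begin{equation}\label{e:comp}
\E\{F(X_i)1(X_i>u)\}=\E\int_{X_i\vee u}^\infty F(x)h_i(x)\,dx .
\end{equation}

\subsection{Hazard fields}
Now let the sites be the points of $\Z^d$, one coordinate of which may be time. We use the maximum norm $\|\cdot\|$, and write $B_r=\{j\in\Z^d:\|j\|\le r\}$. The excesses of the neighbours of $i$ over the level $x$ form the vector
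\[
z_i(x)=\{(X_{i+j}-x)_+:\ j\in B_r,\ j\neq0\}.
\]
A \emph{rule} of range $r\ge1$ is a Borel function $\lambda(x,z)\ge0$, and the corresponding model has $h_i(x)=\lambda\{x,z_i(x)\}$. We call the rule \emph{admissible} if, for some $M\ge1$ and all $x$ and $z$,
\begin{equation}\label{e:adm}
\lambda(x,z)\le M,\qquad \lambda(x,0)\le Me^{-x/M}.
\end{equation}
The second bound makes spontaneous exceedances of high levels rare.

On a discrete torus of side greater than $2r$ the model is constructed as follows. Attach independent unit-rate Poisson processes $\Pi_i$ on $(0,\infty)^2$ to the sites. Let $X_i$ be the largest $x$ for which some $(x,w)\in\Pi_i$ satisfies $w\le\lambda\{x,z_i(x)\}$, with $X_i=0$ if there is none. By \eqref{e:adm} there is a highest point that can be accepted with $z=0$, and only finitely many relevant points lie below it. Hence $X$ is obtained by going through these points in decreasing order.

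\begin{theorem}\label{t:struct}
Let $\lambda$ be an admissible rule of range $r$.

(a) As the torus increases to $\Z^d$, each $X_i$ is almost surely eventually constant. The limit, called the \emph{hazard field} of $\lambda$, is stationary. For finite sets $F,F'$ at distance $t$, the law of $(X_F,X_{F'})$ is within $C(|F|+|F'|)e^{-ct}$ of the product of its margins in total variation, where $C,c>0$ depend only on $d,r,M$.

(b) For every $u\ge0$, the censored field $X\vee u$ is a Markov random field of range $2r$, both on the torus and on $\Z^d$.

(c) Conversely, let $X$ be indexed by a finite graph, with $p_u(y_A)$ positive and continuous in $(u,y_A)$ for $0<u\le\min y_A$. If $X\vee u$ has the local Markov property for every $u>0$, then each $h_i(x)$ is a function only of $x$ and the excesses of the neighbours of $i$.
\end{theorem}

\subsection{Closed-form censored likelihood}
Call a rule \emph{polyhedral} if its domain can be divided into finitely many cells, each defined by finitely many linear equalities and inequalities in $(x,z)$, on each of which either $\lambda=0$ or $\log\lambda$ is affine. A simple example is $\lambda(x,z)=\exp(\alpha_k-\beta_kx)$, where $k$ is the number of positive coordinates of $z$, $\beta_0=1$ and $\beta_k\ge0$. Informally, $\beta_k=0$ keeps neighbouring values close together however large they are, whereas $\beta_k>0$ draws them apart as the level rises.

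The path $x\mapsto\{x,z_i(x)\}$ has at most $|B_r|$ linear pieces. For a polyhedral rule the integral in \eqref{e:lik} is therefore a sum of a bounded number of integrals of the form $\int e^{a+bx}dx$. Thus, for a given rule, the full censored log likelihood of $N$ observations is available exactly in $O(N)$ operations, with no normalizing constant to compute and no declustering.

\section{Flexibility of the models}\label{s:flex}
\subsection{Approximation at all levels}
Throughout this section $X$ is an arbitrary stationary field on $\Z^d$ with standard exponential margins, and $W\subset\Z^d$ is a finite window. Inequalities between vectors hold componentwise. The following is our main result.

\begin{theorem}\label{t:univ}
For every $\ve\in(0,1)$ there is an admissible rule whose hazard field $Y$ satisfies
\[
(1-\ve)\,\pr(X_A>x+\ve)\ \le\ \pr(Y_A>x)\ \le\ (1+\ve)\,\pr(X_A>x)
\]
for all non-empty $A\subset W$ and all $x\in[0,\infty)^A$.
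\end{theorem}

No regular variation, mixing or density is assumed, and the error is relative, however small the probabilities. To see the consequences, define, when the limits exist,
\[
\chi_A(w)=\lim_{s\to\infty}e^s\,\pr(X_A>s-\log w),\qquad
\kappa_A(w)=-\lim_{s\to\infty}s^{-1}\log\pr(X_A>sw),
\]
for $w\in(0,\infty)^A$. The functions $\chi_A$ determine the limiting max-stable process; for a pair of sites its extremal coefficient is $2-\chi_A(1,1)$. The exponents $\kappa_A(w)\in[\max w,\infty]$ describe asymptotic independence (Wadsworth and Tawn, 2013); for a pair, $1/\kappa_A(1,1)$ is the coefficient $\eta$ of Ledford and Tawn (1996). Theorem~\ref{t:univ} reproduces every $\chi_A$ to a relative error of order $\ve$, and every $\kappa_A$ exactly, for sets $A\subset W$ of any size. In particular, any pattern in which the dependence class changes with the space-time lag is preserved within $W$. The restriction to a finite window is unavoidable, because $Y$ is mixing and $X$ need not be ergodic.

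\subsection{Finitely many parameters}
The rule in Theorem~\ref{t:univ} may vary arbitrarily with the level, as it must for arbitrary $X$. When the limits above exist, a polyhedral rule suffices.

\begin{theorem}\label{t:poly}
Suppose that $\chi_A$ exists for every finite $A$, and that $\kappa_A$ exists for every $A\subset W$. For every $\ve\in(0,1)$ there is an admissible polyhedral rule whose hazard field $Y$ has the following properties, for all non-empty $A\subset W$ and $w\in[\ve,1]^A$:

(a) $e^s\,\pr(Y_A>s-\log w)$ converges as $s\to\infty$ to a limit in $[(1-\ve)\chi_A(w),\chi_A(w)]$;

(b) every limit point of $-s^{-1}\log\pr(Y_A>sw)$ lies in $[\kappa_A(w),(1+\ve)\kappa_A(w)]$.
\end{theorem}

This covers the usual stationary max-stable models, including the random-set model of Huser and Davison (2014), as well as inverted max-stable and Gaussian fields.

\subsection{Approximation of the likelihood}
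Maximum likelihood seeks the rule with the largest expected log likelihood. The next result shows that in this sense too nothing is lost. Let $\Lambda_n=\{1,\ldots,n\}^d$ and $N=n^d$, and let $\ell_0(\lambda)$ be the term \eqref{e:lik} at the origin, computed from the rule $\lambda$ and the field $X$.

\begin{theorem}\label{t:kl}
Suppose that $X$ has finite-dimensional densities, and let $\ell^{\rm true}_n$ be the true log density of $X_{\Lambda_n}\vee u$, evaluated at the data. Then, for every $u\ge0$,
\[
\lim_{n\to\infty}N^{-1}\E(\ell^{\rm true}_n)=\sup_\lambda \E\{\ell_0(\lambda)\}\in(-\infty,\infty],
\]
where the supremum is over admissible polyhedral rules of any finite range.
\end{theorem}

The argument resembles the computation of entropy by a random ordering of the sites (Kieffer, 1975), but here the data supply the ordering.

\section{Inference}\label{s:inf}
\subsection{Full likelihood approach}
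Consider a log-linear family of rules of range $r$,
\[
\lambda_\theta(x,z)=b(x,z)\exp\{\theta\T\phi(x,z)\},\qquad\theta\in\R^p,
\]
where $b\ge0$ and $|\phi(x,z)|\le K(1+x+\|z\|)$, with $|\cdot|$ the Euclidean norm. The polyhedral rules with given cells and given zero set form such a family. Let $\Theta_M$ be the set of $\theta$ for which \eqref{e:adm} holds.

We observe a single realization of the hazard field on $\Lambda_n$, censored at $u_n\ge0$. Let $\Lambda_n^\circ=\{i:i+B_r\subset\Lambda_n\}$ and put
\[
\ell(\theta)=\sum_{i\in\Lambda_n^\circ}\ell_i(\theta).
\]
This omits the terms at the boundary, at no asymptotic cost, as we shall see. The function $\ell$ is concave on $\R^p$, being a linear function minus an integral of exponentials. We denote its maximizer over $\R^p$ by $\hat\theta$. The expected information is
\[
J_n(\theta)=|\Lambda_n^\circ|\;\E_\theta\big[(\phi\phi\T)\{X_0,z_0(X_0)\}\,1(X_0>u_n)\big].
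\]

\subsection{Asymptotics}
Parameters that describe asymptotic independence are informed by rarer events than the others, so the components of $\hat\theta$ may converge at different rates. We therefore let both the parameter and the threshold vary freely with $n$.

\begin{theorem}\label{t:inf}
Fix $M$, let $\theta_n\in\Theta_M$ be the true parameter, and write $J_n=J_n(\theta_n)$. Suppose that the smallest eigenvalue $\sigma_n$ of $J_n$ satisfies $\sigma_n/(\log n)^{d+3}\to\infty$.

(a) With probability tending to one, $\hat\theta$ exists and is unique, and
\[
J_n^{1/2}(\hat\theta-\theta_n)\xrightarrow{D}\mathcal N(0,I_p),\qquad
-J_n^{-1/2}\,\nabla^2\ell(\hat\theta)\,J_n^{-1/2}\xrightarrow{P}I_p .
\]
The likelihood ratio statistic based on $\ell$, for a true linear hypothesis of fixed codimension $q$, converges in distribution to $\chi^2_q$.

(b) Let $h_n$ be bounded, with $\theta_n'=\theta_n+J_n^{-1/2}h_n\in\Theta_M$. The log likelihood ratio of $\theta_n'$ to $\theta_n$ for the exact law of the observed data $X_{\Lambda_n}\vee u_n$ is
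\[
h_n\T J_n^{1/2}(\hat\theta-\theta_n)-|h_n|^2/2+o_P(1).
\]
\end{theorem}

\subsection{Efficiency and variance estimation}
For fixed $\theta$ and $u$, the condition on $\sigma_n$ says only that the information per site is non-singular. If $\phi$ consists of indicators of disjoint cells, then $J_n$ is diagonal, and its entries are the expected numbers of exceedances arising in the cells. The threshold may then rise at any rate that leaves these numbers of larger order than $(\log n)^{d+3}$. Mixing is not assumed, because it follows from \eqref{e:adm}.

Part (b) is local asymptotic normality. At interior points of $\Theta_M$, the convolution theorem (van der Vaart, 1998, Ch.~8) shows that $\hat\theta$ is efficient, so no regular estimator based on pairs, or on any other function of the censored data, can improve on it. By part (a), standard errors come from the observed information, without resampling. Part (a) also holds on the boundary of $\Theta_M$, so a hypothesis such as $\beta_1=0$ in the example of Section~\ref{s:model} has an ordinary chi-squared test.

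\section{Discussion}\label{s:disc}
The results show that the intractability of censored likelihoods comes from the way in which models for extremes are usually specified, and is not forced by the joint tails that they aim to describe. Local hazards in the level can mimic any stationary joint tail over a given range of lags, and they permit efficient inference at linear cost.

Several limitations remain. The rules built in the proofs are far from parsimonious, and we have not investigated by simulation or with data how small a useful rule can be. Like other Markov random fields, hazard fields are tied to their grid, and the class is not closed under removal of sites. The construction extends to a network of stations observed in time, with one rule per station, but our theorems are stated for one variable per grid point. Finally, Theorem~\ref{t:inf} assumes that the family contains the true rule, and it does not allow for a preliminary estimated transformation of the margins.

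\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N. (1993) \emph{Statistical Models Based on Counting Processes}. Springer.
\item Boldi, M.-O. and Davison, A. C. (2007) A mixture model for multivariate extremes. \emph{J. R. Statist. Soc.} B \textbf{69}, 217--229.
\item de Fondeville, R. and Davison, A. C. (2018) High-dimensional peaks-over-threshold inference. \emph{Biometrika} \textbf{105}, 575--592.
\item De Santis, E. and Spizzichino, F. (2020) Load-sharing dependence models and construction of voting situations for any arbitrary ranking schemes. arXiv:2004.09417.
\item Gomez-Rodriguez, M., Leskovec, J. and Sch\"olkopf, B. (2013) Modeling information propagation with survival theory. \emph{Proc. 30th Int. Conf. Machine Learning}.
\item Gurevich, B. M. and Tempelman, A. A. (2005) Markov approximation of homogeneous lattice random fields. \emph{Probab. Theory Relat. Fields} \textbf{131}, 519--527.
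\item Hazra, A., Huser, R. and Bolin, D. (2021) Efficient modeling of spatial extremes over large geographical domains. arXiv:2112.10248.
\item Huser, R. and Davison, A. C. (2014) Space-time modelling of extreme events. \emph{J. R. Statist. Soc.} B \textbf{76}, 439--461. arXiv:1201.3245.
\item Huser, R., Opitz, T. and Wadsworth, J. L. (2025) Modeling of spatial extremes in environmental data science: time to move away from max-stable processes. \emph{Environ. Data Sci.} \textbf{4}. arXiv:2401.17430.
\item Huser, R. and Wadsworth, J. L. (2019) Modeling spatial processes with unknown extremal dependence class. \emph{J. Am. Statist. Assoc.} \textbf{114}, 434--444.
\item Kieffer, J. C. (1975) A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space. \emph{Ann. Probab.} \textbf{3}, 1031--1037.
\item Le Cam, L. and Yang, G. L. (1988) On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} \textbf{16}, 483--520.
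\item Ledford, A. W. and Tawn, J. A. (1996) Statistics for near independence in multivariate extreme values. \emph{Biometrika} \textbf{83}, 169--187.
\item Li, R., Hector, E. C., Reich, B. J. and Majumder, R. (2026) A new mixture model for spatiotemporal exceedances with flexible tail dependence. arXiv:2602.13158.
\item Ornstein, D. S. and Weiss, B. (1987) Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Anal. Math.} \textbf{48}, 1--141.
\item Papastathopoulos, I. and Strokorb, K. (2016) Conditional independence among max-stable laws. \emph{Statist. Probab. Lett.} \textbf{108}, 9--15.
\item Penrose, M. D. and Shcherbakov, V. (2011) Asymptotic normality of the maximum likelihood estimator for cooperative sequential adsorption. \emph{Adv. Appl. Probab.} \textbf{43}, 636--648.
\item Resnick, S. I. (1987) \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.
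\item Shaked, M. and Shanthikumar, J. G. (1987) The multivariate hazard construction. \emph{Stoch. Process. Appl.} \textbf{24}, 241--258.
\item Shi, M., Zhang, L. and Shaby, B. A. (2026) Log-Laplace nuggets for fully Bayesian fitting of spatial extremes models to threshold exceedances. arXiv:2604.07640.
\item van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\item Wadsworth, J. L. and Tawn, J. A. (2013) A new representation for multivariate tail probabilities. \emph{Bernoulli} \textbf{19}, 2689--2714.
\item Wadsworth, J. L. and Tawn, J. A. (2014) Efficient inference for spatial extreme value processes associated to log-Gaussian random functions. \emph{Biometrika} \textbf{101}, 1--15.
\end{list}

\section*{Appendix}
\appendix

\section{Proof of Theorem \ref{t:struct}}
We adapt the usual path-counting argument for interacting particle systems to an infinite range of levels.

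\begin{lemma}\label{l:loc}
There are $C,c>0$, depending only on $d,r,M$, such that

(i) on every torus, $\pr(X_i>u)\le Ce^{-u/M}$;

(ii) if two tori contain the cube $i+B_m$ and use the same Poisson processes on it, their values at $i$ differ with probability at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
Call a Poisson point $(x,w)$ a \emph{candidate} if $w\le M$, and a \emph{seed} if $w\le Me^{-x/M}$. A \emph{chain} of $k$ steps is a sequence of $k+1$ candidates with increasing levels, at distinct sites, with successive sites within distance $r$. Put $a=|B_r|M$.

(i) An accepted point is either a seed or has a neighbour with a higher value. So if $X_i>u$, there is a chain from $i$, lying above $u$, that ends at a seed with level in $(u+t,u+t+1]$ for some integer $t\ge0$. The expected number of such chains of $k$ steps is at most
\[
\{a(t+1)\}^k(k!)^{-1}Me^{-(u+t)/M},
\]
which is at most $2^{-k}Me^{-(u+t)/M}$ when $k>2ea(t+1)$. A shorter chain requires such a seed within distance $2ear(t+1)$ of $i$, and this has probability at most $C(t+1)^de^{-(u+t)/M}$. Summing over $k$ and $t$ gives (i).

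(ii) Suppose that the two values differ at a site $j$ with $j+B_r\subset i+B_m$, and let $x$ be the larger of them. A candidate at level $x$ is accepted in one system and not in the other, so the vectors $z_j(x)$ differ. Hence the values differ at a neighbour of $j$, and the larger of them exceeds $x$. Starting from $i$, we obtain a chain of $k=\lfloor m/r\rfloor$ steps within the cube, each of whose levels is a value of one of the two fields. With $a'=e^{-2}/a$, the expected number of such chains lying below $a'k$ is at most $(aa'k)^{k+1}/(k+1)!\le e^{-k}$. If the chain does not lie below $a'k$, one of the fields exceeds $a'k$ in the cube, which by (i) has probability at most $2C|B_m|e^{-a'k/M}$.
\end{proof}

Lemma~\ref{l:loc}(ii), applied to tori of consecutive sizes, and the Borel--Cantelli lemma give the convergence in (a). The finite-dimensional laws therefore converge in total variation, the limit is stationary, and the lemma holds with $\Z^d$ in place of a torus. Let $X_i^{(m)}$ be the value at the centre of the torus built on $i+B_m$. It depends only on the Poisson processes in that cube, and equals $X_i$ except with probability $Ce^{-cm}$. Taking $m=\lfloor(t-1)/2\rfloor$ gives the mixing bound, which is trivial for small $t$ once $C$ is large.

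For (b), note that $\ell_i$ depends only on the censored values in $i+B_r$. On a torus, the conditional density on a finite set $F$, given the other censored values, is thus proportional to $\exp(\sum_{i\in F+B_r}\ell_i)$. This kernel is the same for all large tori and depends only on the values in $F+B_{2r}$, so it passes to the limit.

For (c), let $i\notin A$ and $y>u$. Then $p_u(y_A,y)/p_u(y_A)$ is the ratio of the conditional density of $X_i\vee u$ at $y$ to its conditional atom at $u$, given the other censored values. By the Markov property and positivity, this ratio is unchanged when $A$ is replaced by its intersection with the neighbours of $i$. This holds almost everywhere, and hence everywhere by continuity. Let $y\downarrow u$ and use \eqref{e:haz}. \qed

\section{Proof of Theorem \ref{t:univ}}
The idea is to cover most of the grid by well-separated blocks, each carrying a copy of $X$, as in the quasi-tilings of Ornstein and Weiss (1987). The difficulty is that the covering must be generated by a local rule that sees only the higher values. Blocks containing a very high value will be placed by that value, and they will then serve as landmarks for the remaining blocks.

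We work on a large torus. All bounds are uniform in its size, so they pass to $\Z^d$ by Theorem~\ref{t:struct}. Let $D$ be the diameter of $W$.

\subsection*{Planting clusters}
Fix $u_*\ge0$ and an integer $\rho\ge1$, and put $R=2\rho+D$. Let $\mu$ be a finite measure on $[0,\infty)^{B_\rho}$ under which $y_0$ is the strict maximum. Suppose that $y_0$ has a density $g(s)\le e^{-s}$ vanishing for $s\le u_*$, and that, given $y_0$, the other coordinates have uniformly bounded hazards.

Call a site $v$ a \emph{peak} if $Y_v>u_*$ and $Y_v>Y_j$ whenever $0<\|j-v\|\le R$, and call $v+B_\rho$ its \emph{cube}. Whether $v$ is a peak exceeding $x$ can be read from the values above $x$. Distinct peaks are more than $R$ apart, so their cubes are more than $D$ apart. We say that a rule \emph{plants} $\mu$ if the hazard of a site $i$ at level $x$ is as follows.
\begin{itemize}
\item[(P1)] If $i$ lies in the cube of a peak $v$ with $Y_v>x$, it is the hazard of coordinate $i-v$ under $\mu$, given the values above $x$ in that cube.
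\item[(P2)] Otherwise, if $x>u_*$, it is $g(x)$ when no site of $i+B_R$ exceeds $x$, and zero when some site does.
\end{itemize}
The hazard outside the cubes at levels $x\le u_*$ is left free.

\begin{lemma}\label{l:plant}
Suppose that an admissible rule plants $\mu$. For $A\subset W$ and $x\in[0,\infty)^A$,
\[
\pr(A\text{ lies in a cube},\ Y_A>x)=\sum_{v:\,A-v\subset B_\rho}\int a(y_0)\,1(y_{A-v}>x)\,\mu(dy),
\]
where $1-|B_{R+\rho}|e^{-s}\le a(s)\le1$ for $s>u_*$.
\end{lemma}

\begin{proof}
A site that emerges under (P1) is lower than a nearby peak, so the peaks are exactly the sites that emerge under (P2). By \eqref{e:comp}, $v$ is a peak with height in $ds$ with probability $g(s)a(s)\,ds$, where $a(s)=\pr(Y_j\le s\text{ for all }j\in B_R)$. At that level no other site of its cube has emerged. From then on the hazards in the cube depend only on the values in it, so these values have the law $\mu(\cdot\mid y_0=s)$. Since $A$ lies in at most one cube, the formula follows. Finally, a value above $s>u_*$ in $B_R$ requires a peak above $s$ in $B_{R+\rho}$, and the expected number of these is at most $|B_{R+\rho}|e^{-s}$.
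\end{proof}

\subsection*{The block laws}
Let $\delta>0$ be small. Independently at each site, let $X'_j=0$ with probability $\delta$, and otherwise let $X'_j=(X_j-\delta V_j)_+$, with $V_j$ uniform on $(0,1)$. Then $X'$ is stationary, $X_0'$ has density at most $e^{-s}$ at each $s>0$, and for $x\ge0$,
\begin{equation}\label{e:noise}
(1-\delta)^{|A|}\pr(X_A>x+\delta)\le\pr(X'_A>x)\le\pr(X_A>x).
\end{equation}
Choose $L>D$ with $(1-D/L)^d\ge1-\delta$, and put $Q=\{1,\ldots,L\}^d$, $\rho=L$ and $R'=R+L$. Choose $u_*>0$ with $|B_{R'}|e^{-u_*}\le\delta$, and let $G$ be the event that $\max_QX'>u_*$. Then $0<\pr(G)\le\delta$.

On $G$, let $j^*$ be the almost surely unique site of this maximum. For $j\in B_L$, put $y_j=X'_{j^*+j}$ if $j^*+j\in Q$, and $y_j=0$ otherwise. Define
\[
\mu(\cdot)=|Q|^{-1}\pr(G,\ y\in\cdot\,),\qquad \mu_0(\cdot)=\pr(X'_Q\in\cdot\mid G^c).
\]
The density of $y_0$ under $\mu$ is at most that of $X'_0$.

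Given $X$, the coordinates of $X'$ are independent. Each has density at most $1/\delta$ and an atom of mass at least $\delta$ at zero, so its hazard is at most $\delta^{-2}$. This bound is unaffected by conditioning on the top value, or on all values being at most $u_*$. It is also preserved under mixing, because the numerator and denominator of \eqref{e:haz} are linear in the law. Thus the hazards of $\mu$ given $y_0$, and those of $\mu_0$, are at most $\delta^{-2}$.

\subsection*{The tiles}
Fix an integer $H>R'$. The \emph{tiles} of a peak $v$ are the sets $v+(L+D)k+Q$, $k\in\Z^d$. A tile $T$ of $v$ is \emph{used} if no peak lies in $T+B_R$ and if, for every $j\in T+B_D$, $v$ is the strictly highest peak in $j+B_H$. Two used tiles within distance $D$ must belong to the same peak, and must therefore coincide. Used tiles are also more than $D$ away from all cubes.

Our rule plants $\mu$. At levels $x\le u_*$, it gives the sites of a used tile their hazards under $\mu_0$, given the values above $x$ in that tile, and it gives all other sites outside the cubes hazard zero. Whether a site belongs to a used tile is determined by the values above $u_*$ within a bounded distance. The rule therefore has finite range. It is bounded, and $\lambda(x,0)\le e^{-x}$, so it is admissible. Given the values above $u_*$, the values on a used tile have law $\mu_0$.

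Let $q$ be the probability that $Q$ is a used tile. By stationarity, $q|Q|$ is the probability that the origin lies in a used tile. We claim that for large $H$,
\begin{equation}\label{e:q}
1-3\delta\le q|Q|\le1 .
\end{equation}
Call a Poisson point $(x,w)$ a \emph{proposal} if $w\le g(x)$. Every peak comes from a proposal. Suppose that
\begin{itemize}
\item[(i)] $B_{H+R'}$ contains a proposal, the highest one is at a site $v\in B_{H-R'}$, and the origin lies in a set $T=v+(L+D)k+Q$;
\item[(ii)] $B_{R'}$ contains no proposal.
\end{itemize}
Then $v$ is a peak, since otherwise there would be a higher peak within distance $R'$ of it. Also $T+B_D\subset T+B_R\subset B_{R'}$. Hence no peak lies in $T+B_R$, and $v\in j+B_H\subset B_{H+R'}$ for every $j\in T+B_D$. So $T$ is used.

Proposals have positive intensity, and the site of the highest one in $B_{H+R'}$ is uniformly distributed. The probability of (i) therefore tends to $\{L/(L+D)\}^d\ge1-\delta$ as $H\to\infty$. The probability that (ii) fails is at most $|B_{R'}|e^{-u_*}\le\delta$. This proves \eqref{e:q}.

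\subsection*{Conclusion}
If $Y_A>x\ge0$, then $A$ lies in a single cube or in a single used tile. Let $\mathcal T=\{t:A-t\subset Q\}$, so that $1-\delta\le|\mathcal T|/|Q|\le1$. Summing over $j^*$ and $v$, with $t=v-j^*$, gives
\[
\sum_v\mu(y_{A-v}>x)=|Q|^{-1}\sum_{t\in\mathcal T}\pr(X'_{A-t}>x,\ G).
\]
By Lemma~\ref{l:plant}, the contribution of the cubes to $\pr(Y_A>x)$ is this quantity times a factor in $[1-\delta,1]$. The contribution of the tiles is
\[
\frac{q}{\pr(G^c)}\sum_{t\in\mathcal T}\pr(X'_{A-t}>x,\ G^c).
\]
Adding the two, and using \eqref{e:q} and the stationarity of $X'$, we obtain
\[
(1-3\delta)(1-\delta)\,\pr(X'_A>x)\le\pr(Y_A>x)\le(1-\delta)^{-1}\pr(X'_A>x).
\]
With \eqref{e:noise}, this proves the theorem when $\delta$ is small enough in terms of $\ve$ and $|W|$. \qed

\section{Proof of Theorem \ref{t:poly}}
We plant a measure $\mu$ with $u_*=0$, so that no tiles are needed. The cube of a peak will contain a \emph{core}, which reproduces the $\chi_A$, and some rarely activated \emph{satellites}, which reproduce the $\kappa_A$. We describe the hazards relative to a peak at the origin. Its height is $t=x+z$, where $z$ is its current excess, so $t$ is linear in the arguments of the rule. Let $\delta$, $L$ and $Q$ be as in the previous proof.

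\subsection*{The core}
The existence of the $\chi_A$ gives an exponent measure $\nu$ on $[-\infty,\infty)^Q\setminus\{-\infty\}$, with $\nu(y_A>-\log w)=\chi_A(w)$ and $\nu(\cdot+t)=e^{-t}\nu$ (Resnick, 1987, Ch.~5). Let $t=\max_Qy$, first attained at $j^*$ in lexicographic order. For $j\in B_L$, put $S_j=y_{j^*+j}-t$ if $j^*+j\in Q$, and $S_j=-\infty$ otherwise. By homogeneity, the image of $|Q|^{-1}\nu$ under $y\mapsto(t,S)$ is the product of $\gamma e^{-t}dt$ and a probability law for $S$, where $0<\gamma\le1$. As in the previous proof,
\begin{equation}\label{e:core}
\sum_{v:\,A-v\subset B_L}\int\gamma e^{-t}\,\pr(t+S_{A-v}>-\log w)\,dt=\frac{|\mathcal T|}{|Q|}\chi_A(w).
\end{equation}
We take $g(t)=\gamma e^{-t}$.

Fix a large number $K_0$. For $j\in B_L\setminus\{0\}$, put $m_j=\lceil-S_j/\delta\rceil$ if $S_j>-K_0$, and $m_j=\infty$ otherwise. Then reset each $m_j$ to $\infty$ independently with probability $\delta$. Divide each interval $(\delta m,\delta m+\delta)$, $0\le m\le\lceil K_0/\delta\rceil$, into equal slots, one for each such $j$. While $t-x$ runs through the slot $(m,j)$, give site $j$ the constant hazard that makes it emerge with probability
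\[
\pi=\pr(m_j=m\mid\text{the indicators of the events }\{m_{j'}=m'\}\text{ for earlier slots }(m',j')).
\]
Put $\pi=0$ for impossible histories, and give $j$ hazard zero outside its slots. Because the resetting of $m_j$ is independent of everything else, $\pi\le1-\delta$, so the hazard is finite.

By the chain rule, the slots in which the sites emerge have the joint law of the $m_j$. Hence, for $t>K_0+2\delta$, the core takes the values $(t+S')_+$, where the law of $S'$ does not depend on $t$ and $S'_0=0$. It can be coupled with $S$ so that, for $j\ne0$, $S'_j=-\infty$ if $m_j=\infty$, and $S_j-2\delta\le S'_j\le S_j$ otherwise.

\subsection*{The satellites}
List the pairs $(A_k,w^k)$ such that $A_k\subset W$, the coordinates of $w^k$ are powers of $1+\delta$ in $[\ve,1]$, $\max w^k=1$, and $\kappa_{A_k}(w^k)<\infty$. There are finitely many. Put
\[
c_k=(1+\delta)\kappa_{A_k}(w^k)>1 .
\]
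Choose sites $p_k$ and $v_k$ such that the sets $B_L$, $\{p_k\}$ and $v_k+A_k$ are all more than $D$ apart, and choose $\rho$ so that $B_\rho$ contains them.

The \emph{trigger} $p_k$ has hazard $\exp\{-(c_k-1)t\}$ while $t-1<x<t$. If it has emerged, then the site $v_k+j$, $j\in A_k$, has hazard $1$ while $w^k_jt-2<x<w^k_jt-1$. All other hazards in the cube are zero. For $t\ge1$, the trigger emerges with probability between $\frac12e^{-(c_k-1)t}$ and $e^{-(c_k-1)t}$.

This defines $\mu$. The position of a peak, the current slot, and the slots in which other sites emerged are all described by linear inequalities in $(x,z)$. The planting rule is therefore polyhedral, and it is clearly admissible. In the sum of Lemma~\ref{l:plant}, a term can be non-zero only if $A-v$ lies in the core, is a trigger, or lies in one satellite $v_k+A_k$. The events considered below force $y_0\to\infty$ as $s\to\infty$, so $a(y_0)\to1$ uniformly on them.

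\subsection*{Proof of (a)}
Triggers and satellites contribute $O(\sum_ke^{-c_ks})=o(e^{-s})$. The limit thus exists, and equals the left-hand side of \eqref{e:core} with $S'$ in place of $S$. It is at most $\chi_A(w)$.

For a lower bound, note that $-\log w\ge0$. So if $t\le K_0$ and $t+S_{A-v}>2\delta-\log w$, then $S_{A-v}>-K_0$. The limit is therefore at least
\[
(1-\delta)^{|A|}\big\{(1-\delta)e^{-2\delta}\chi_A(w)-|B_L|e^{-K_0}\big\}.
\]
By monotonicity and homogeneity, either $\chi_A\equiv0$ or $\chi_A(w)\ge\ve\chi_A(1,\ldots,1)>0$. There are finitely many sets $A$, so (a) follows on taking $\delta$ small and then $K_0$ large.

\subsection*{Proof of (b)}
We use the fact that $\kappa_A(w)$ is homogeneous of order one, and increasing in both $w$ and $A$. Write $\bar w=\max w$.

We first bound $\pr(Y_A>sw)$ from above. Suppose that a term with $A-v$ in the core, or equal to a trigger, is non-zero. Then $\chi_A>0$, by \eqref{e:core} or because $|A|=1$. Hence $\kappa_A(w)=\bar w$, and the term is at most $e^{-s\bar w}$, since the peak must exceed $s\bar w$.

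Now suppose that $A-v\subset v_k+A_k$, and let $j'\in A_k$ correspond to $j\in A$. The peak must exceed $t_0=s\max_{j\in A}(w_j/w^k_{j'})$, so the term is at most $e^{-c_kt_0}$. By stationarity and monotonicity,
\[
c_kt_0\ge\kappa_{A_k}(t_0w^k)\ge s\kappa_A(w).
\]
The number of terms is bounded, so every limit point in (b) is at least $\kappa_A(w)$.

For the other direction we may assume that $\kappa_A(w)<\infty$. Round each coordinate of $w/\bar w$ up to a power of $1+\delta$. This gives a listed pair $(A,w^k)$ with $c_k\bar w\le(1+\delta)^2\kappa_A(w)$. Suppose that there is a peak at $-v_k$ with height in $(s\bar w+2/\ve,\ s\bar w+2/\ve+1)$, and that its $k$th trigger and all sites of its $k$th satellite emerge. Then $Y_A>sw$. For large $s$ this event has probability at least a positive constant times $e^{-c_ks\bar w}$. Taking $(1+\delta)^2\le1+\ve$ completes the proof. \qed

\section{Proof of Theorem \ref{t:kl}}
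Take as a reference the rule $\lambda^0(x,z)=e^{-x}$, for which $\ell_0(\lambda^0)$ is integrable. For each site $i$, define the finite measure
\[
m_i(d\omega,dx)=\pr(d\omega)\,1(x>X_i\vee u)\,e^{-x}dx .
\]
For finite $\Lambda\ni i$, write the hazard of $i$ in the vector $X_\Lambda$ as $e^{-x}\varrho_i^\Lambda$. If $\Lambda\subset\Lambda'$, then \eqref{e:comp} shows that $\varrho_i^\Lambda$ is the conditional expectation of $\varrho_i^{\Lambda'}$ under $m_i$, given $x$ and the excesses over $x$ in $\Lambda$.

Let $\Phi(t)=t\log t-t+1\ge0$. By \eqref{e:lik} and \eqref{e:comp},
\[
\E(\ell^{\rm true}_n)-N\,\E\{\ell_0(\lambda^0)\}=\sum_{i\in\Lambda_n}\int\Phi(\varrho_i^{\Lambda_n})\,dm_i .
\]
By Jensen's inequality, $\int\Phi(\varrho_i^\Lambda)\,dm_i$ increases with $\Lambda$. Put $a_r=\int\Phi(\varrho_0^{B_r})\,dm_0$. By stationarity, every term of the sum lies in $[0,\sup_ra_r]$, and those with $i+B_r\subset\Lambda_n$ are at least $a_r$. The average of the terms therefore tends to $\sup_ra_r$.

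For an admissible rule $\lambda=e^{-x+f}$ of range $r$, \eqref{e:comp} gives
\[
\E\{\ell_0(\lambda)-\ell_0(\lambda^0)\}=\int(\varrho_0^{B_r}f-e^f+1)\,dm_0\le a_r,
\]
because the integrand is maximized at $f=\log\varrho_0^{B_r}$. Truncate this maximizer to $[-k,k]$. The integrand is then non-negative and increases with $k$, so the integral tends to $a_r$. For fixed $k$, the truncated function is an $m_0$-almost everywhere limit of functions of $(x,z)$ that are bounded by $k$ and constant on the cells of finite partitions into boxes. These give admissible polyhedral rules, and dominated convergence completes the proof. \qed

\section{Proof of Theorem \ref{t:inf}}
\subsection*{Reduction to a torus}
Let $m=\lceil A_0\log n\rceil$, and consider the torus built on $\Lambda_n+B_m$. By Lemma~\ref{l:loc}, we can fix $A_0$ so large that, uniformly over $\Theta_M$, the following hold except with probability $O(N^{-10})$:
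\begin{itemize}
\item the torus field agrees with the stationary field on $\Lambda_n$;
\item no value on the torus exceeds $m$;
\item $X_i=X_i^{(m)}$ at every site of the torus, in the notation of Appendix~A.
\end{itemize}
We may therefore prove (a) on the torus. Write $u=u_n$, $\lambda_i(x)=\lambda_{\theta_n}\{x,z_i(x)\}$ and
\[
\psi_i(x)=J_n^{-1/2}\phi\{x,z_i(x)\}\,1\{x+\|z_i(x)\|\le m\}.
\]
Then $|\psi_i|\le\eta_n=K(1+m)\sigma_n^{-1/2}$, and the hypothesis gives $\eta_n^2m^{d+1}\to0$. Define
\[
U_i=\psi_i(X_i)1(X_i>u)-\int_{X_i\vee u}^\infty\psi_i\lambda_i\,dx,\qquad
\xi_i=\int_{X_i\vee u}^\infty\psi_i\psi_i\T\lambda_i\,dx .
\]

\subsection*{Information and score}
By \eqref{e:comp}, the definition of $J_n$ and the exponential tail bound in Lemma~\ref{l:loc},
\begin{equation}\label{e:mean}
\E(\xi_i)=|\Lambda_n^\circ|^{-1}I_p+O(N^{-2}).
\end{equation}
For a unit vector $e$ we have $0\le e\T\xi_ie\le\eta_n^2Mm$, whatever the values of the field. Let $\xi_i'$ be $\xi_i$ computed from the field $X^{(m)}$. With probability tending to one, $\xi_i'=\xi_i$ for all $i$, and \eqref{e:mean} holds for $\xi_i'$ too. Variables $\xi_i'$ at distance greater than $2(m+r)$ are independent. Hence
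\[
\mathrm{var}\Big(\sum_{i\in\Lambda_n^\circ}e\T\xi_i'e\Big)\le|B_{2(m+r)}|\,\eta_n^2Mm\sum_{i\in\Lambda_n^\circ}\E(e\T\xi_i'e)\to0,
\]
and so $\sum_{i\in\Lambda_n^\circ}\xi_i\to I_p$ in probability.

The sum $\Delta_n=\sum_{i\in\Lambda_n^\circ}U_i$ is the terminal value of a martingale indexed by the decreasing level. No two sites emerge together, so its jumps are at most $\eta_n\to0$, and its terminal predictable variation is $\sum_{i\in\Lambda_n^\circ}\xi_i$. Under these conditions Rebolledo's theorem (Andersen et al., 1993, Theorem~II.5.1) gives $\Delta_n\xrightarrow{D}\mathcal N(0,I_p)$.

\subsection*{Proof of (a)}
Suppose that no value exceeds $m$. Then the indicator in $\psi_i$ equals one for $x\le m$, and $z_i(x)=0$ for $x>m$. With $\theta'=\theta_n+J_n^{-1/2}h$,
\begin{align}
\ell(\theta')-\ell(\theta_n)={}&h\T\Delta_n-\sum_{i\in\Lambda_n^\circ}\int_{X_i\vee u}^\infty(e^{h\T\psi_i}-1-h\T\psi_i)\lambda_i\,dx\notag\\
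&-|\Lambda_n^\circ|\int_{m\vee u}^\infty\{\lambda_{\theta'}(x,0)-\lambda_{\theta_n}(x,0)\}\,dx .\label{e:exp}
\end{align}
For bounded $h$ and large $n$, the last term and its first two derivatives in $h$ are bounded by a constant times $N\int_m^\infty e^{-x/(2M)}dx$. This tends to zero if $A_0$ is large enough.

Since $\eta_n\to0$, it follows that \eqref{e:exp} equals $h\T\Delta_n-|h|^2/2+o_P(1)$, and that its Hessian in $h$ is $-I_p+o_P(1)$, both uniformly on bounded sets. By concavity there is, with probability tending to one, a unique global maximizer, and
\[
J_n^{1/2}(\hat\theta-\theta_n)=\Delta_n+o_P(1).
\]
The same argument applies when $h$ is restricted to a linear subspace of codimension $q$. The likelihood ratio statistic is then the squared length of the projection of $\Delta_n$ on the orthogonal complement, plus $o_P(1)$. This proves (a).

\subsection*{Proof of (b)}
We use the principle that local asymptotic normality survives a loss of data that retains the score (Le Cam and Yang, 1988). Let $L_n$ be the likelihood ratio of $\theta_n'$ to $\theta_n$ for the whole censored torus field. The two rules vanish together, so $\E(L_n)=1$, and $\log L_n$ is given by \eqref{e:exp} with all sites of the torus included.

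There are $O(Nm/n)$ additional sites. By \eqref{e:mean}, the sum of their $\xi_i$ has expectation $O(m/n)$, and this is also the order of the variance of the sum of their $U_i$. Hence
\[
L_n=Z_n+o_P(1),\qquad Z_n=\exp(h_n\T\Delta_n-|h_n|^2/2),
\]
and $Z_n$ is a function of the observed data. Every subsequential limit law of $L_n$ is lognormal with mean one, so $(L_n)$ is uniformly integrable.

The likelihood ratio for the observed data is $\bar L_n=\E(L_n\mid X_{\Lambda_n}\vee u)$. For any $c>0$,
\[
\E|\bar L_n-Z_n\wedge c|\le\E|L_n\wedge c-Z_n\wedge c|+\E(L_n-c)_+ .
\]
Letting $n\to\infty$ and then $c\to\infty$, and using the tightness of $Z_n$, gives $\bar L_n=Z_n+o_P(1)$.

Under both parameter values, the laws of the data on the torus and on $\Z^d$ differ by $o(1)$ in total variation, so their likelihood ratios differ by $o_P(1)$. Since $\log Z_n$ is bounded in probability, we may take logarithms. Substituting $\Delta_n=J_n^{1/2}(\hat\theta-\theta_n)+o_P(1)$ gives (b). \qed

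\end{document}
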